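\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\newcommand{\set}[1]{\left\{#1\right\}}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\uu{\mathcal{U}}
\def\oo{\mathcal{O}}

\begin{document}

\title{Dimension and frequency of optimal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider expansions with digits $0,1,\ldots,m$ in a base $q\in(m,m+1)$. Dajani, de Vries, Komornik and Loreti proved that, outside an explicit sequence of bases, the numbers with an optimal expansion form a nowhere dense null set. We show that this set has the same Hausdorff dimension as the set of numbers with a unique expansion, unless $q$ is a Perron number. Infinitely many non-Pisot bases are exceptions, and in Pisot bases the dimension is given by a finite graph. We also prove that the greedy expansion of a typical number gives the best approximation at a positive proportion of all steps if and only if $q$ is a Pisot number.
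\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In base $q=3/2$ with digits $0$ and $1$ we have
\begin{equation*}
\frac{20}{27}=\frac{0}{q}+\frac{1}{q^2}+\frac{1}{q^3}.
\end{equation*}
R\'enyi's greedy algorithm \cite{Ren}, which takes the largest possible digit at each step, starts instead with $100$, and leaves an error of $2/27$. Thus in a non-integer base the greedy digits need not give the best approximation. We determine in this paper how rare it is that they do.

Fix a positive integer $m$, the alphabet $A=\set{0,1,\ldots,m}$ and a base $q\in(m,m+1)$. For a sequence $c=(c_i)$ of digits put
\begin{equation*}
\theta_n(c):=\sum_{i=1}^\infty\frac{c_{n+i}}{q^i},\qquad X_n(c):=\sum_{i=1}^n\frac{c_i}{q^i}.
\end{equation*}
We call $c$ an \emph{expansion} of $x=\theta_0(c)$; then $\theta_n(c)=q^n(x-X_n(c))$ is its normalized error after $n$ steps. The numbers having an expansion fill the interval
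\begin{equation*}
J:=[0,\kappa],\qquad \kappa:=\frac{m}{q-1}>1.
\end{equation*}
An expansion $b$ of $x$ is \emph{optimal at step $n$} if $\theta_n(b)\le\theta_n(c)$ for all expansions $c$ of $x$, and \emph{optimal} if this holds for every $n$. An optimal expansion is necessarily greedy. Let $\oo_q$ be the set of numbers with an optimal expansion, and $\uu_q\subset\oo_q$ the set of numbers with only one expansion.

Optimal expansions were introduced by Dajani, de Vries, Komornik and Loreti \cite{DDKL}. Let $P$ be the set of bases satisfying $1=mq^{-1}+\cdots+mq^{-n}+pq^{-n-1}$ for some integers $n\ge1$ and $1\le p\le m$. Their main theorem states that $\oo_q=J$ if $q\in P$, and that $\oo_q$ is a nowhere dense Lebesgue null set otherwise. Mas\'akov\'a and Pelantov\'a \cite{MP} gave another proof and treated negative bases, and Baker \cite{Bak} studied related approximation problems. To our knowledge, the only further information on the dimension of $\oo_q$ has been the lower bound coming from $\uu_q\subset\oo_q$, noted in \cite{DDKL}.

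Our first theorem shows that this lower bound is exact in all but countably many bases. Recall that a real algebraic integer $q>1$ is a \emph{Perron number} if its other conjugates have modulus less than $q$, and a \emph{Pisot number} if they have modulus less than $1$. We write $\dim$ for Hausdorff dimension.

\begin{theorem}\label{t1}\mbox{}
\begin{itemize}
\item[\rm (i)] The box dimension of $\oo_q$ exists and equals $\dim\oo_q$. It is less than one for every $q\notin P$.
\item[\rm (ii)] We have
\begin{equation*}
\dim\oo_q=\dim\uu_q,
\end{equation*}
unless $q$ is both a Perron number and a root of a nonzero polynomial with coefficients in $\set{0,\pm1,\ldots,\pm m}$.
\item[\rm (iii)] If $q$ is a Pisot number, then $\dim\oo_q=\log\lambda_q/\log q$, where $\lambda_q$ is the spectral radius of the finite graph $\mathcal G_q$ defined in Section~\ref{s2}.
\item[\rm (iv)] For each $m$ there are infinitely many non-Pisot bases $q\in(m,m+1)$ such that $\dim\uu_q<\dim\oo_q<1$.
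\end{itemize}
\end{theorem}

Part (ii) covers all rational and all transcendental bases, with no Diophantine condition, and (iv) shows that ``Perron'' cannot be replaced by ``Pisot''. The dimension of $\uu_q$ is well understood \cite{GS,KKL,AK}. For instance, if $m=1$ and $q$ is not a Perron number, then by \cite{GS} we obtain that $\dim\oo_q>0$ exactly when $q$ exceeds the Komornik--Loreti constant $1.787\ldots$.

Our second theorem refines the measure-theoretic dichotomy of \cite{DDKL} to a trichotomy, valid in all bases.

\begin{theorem}\label{t2}
There is a number $\delta(q)$ such that, for Lebesgue almost every $x\in[0,1)$, the set of steps at which the greedy expansion of $x$ is optimal has density $\delta(q)$. Moreover:
\begin{itemize}
\item[\rm (i)] $\delta(q)=1$ if $q\in P$;
\item[\rm (ii)] $0<\delta(q)<1$ if $q$ is a Pisot number outside $P$;
\item[\rm (iii)] $\delta(q)=0$ if $q$ is not a Pisot number.
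\end{itemize}
\end{theorem}

In Section~\ref{s2} we express $\dim\oo_q$ as an entropy, and prove parts (i) and (iii) of Theorem~\ref{t1}. Part (ii) rests on the following observation: just before a nonzero digit of an optimal expansion of $x$, no expansion of $x$ has an error in $(0,1/q)$. We show in Section~\ref{s3} that such gaps leave little entropy for the partial sums of the other expansions. This is applied in Section~\ref{s5} to the random expansions constructed in Section~\ref{s4}. Part (iv) is proved in Section~\ref{s6}, and Theorem~\ref{t2} in Section~\ref{s7}.

\section{Optimal expansions and entropy}\label{s2}

Let $A_n:=\set{c_1q^{n-1}+\cdots+c_n: c_i\in A}$ and $A_0:=\set{0}$. The errors at step $n$ of all expansions of $x\in J$ form the set
\begin{equation*}
R_n(x):=(q^nx-A_n)\cap J.
\end{equation*}
Clearly
\begin{equation}\label{1}
y\in R_n(x)\quad\Longrightarrow\quad R_k(y)\subset R_{n+k}(x).
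\end{equation}
An expansion $b$ is greedy if and only if $\theta_n(b)<1$ whenever $b_n<m$. Its prefixes are then called \emph{greedy words}. We denote by $\sigma$ the shift, by $[w]$ the cylinder of sequences beginning with the word $w$, by $H$ the Shannon entropy, and by $h$ the entropy of a subshift or of an invariant probability measure. We use freely the basic ergodic theory in \cite{Wal}, and the fact that an ergodic measure of positive entropy vanishes on countable sets.

The next proposition is standard; compare \cite{BW}.

\begin{proposition}\label{p1}\mbox{}
\begin{itemize}
\item[\rm (i)] At most $(n+1)(C+1)$ greedy words $b_1\ldots b_n$ have their sum $X_n(b)$ in a given interval of length $Cq^{-n}$.
\item[\rm (ii)] If an ergodic measure $\mu$ on $A^\NN$ is carried by greedy expansions of numbers in a set $E$, then $\dim E\ge h(\mu)/\log q$.
\end{itemize}
\end{proposition}

\begin{proof}
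(i) Let $b<b'$ be greedy words whose last nonzero digits are at the same place $t$, and let $i$ be the first place where they differ. If $i<t$, then
\begin{equation*}
X_t(b)<X_i(b)+q^{-i}\le X_i(b')\le X_t(b')-q^{-t}.
\end{equation*}
So their sums differ by at least $q^{-n}$, and this is also true if $i=t$. Hence each $t$ accounts for at most $C+1$ words, and only $0^n$ remains.

(ii) Let $\varepsilon>0$. By the Shannon--McMillan--Breiman theorem there are a set $Z$ of such expansions, with $\mu(Z)>0$, and an integer $n_0$ such that $\mu[b_1\ldots b_n]\le e^{-n(h(\mu)-\varepsilon)}$ for $b\in Z$ and $n\ge n_0$. By (i), the image of $\mu|_Z$ under $\theta_0$ gives mass at most $(n+1)(\kappa+2)e^{-n(h(\mu)-\varepsilon)}$ to any interval of length $q^{-n}$. We conclude by the mass distribution principle.
\end{proof}

It is convenient to enlarge the set of optimal expansions to
\begin{equation*}
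\Omega_q:=\set{b\in A^\NN: R_n(\theta_0(b))\cap(0,\theta_n(b))=\varnothing\text{ for all }n\ge1}.
\end{equation*}
A sequence $b$ lies outside $\Omega_q$ if and only if
\begin{equation}\label{2}
0<\theta_n(b)+\sum_{i=1}^n(b_i-c_i)q^{n-i}<\theta_n(b)
\end{equation}
for some word $c_1\ldots c_n$. Hence $\Omega_q$ is closed, and $\sigma\Omega_q\subset\Omega_q$ by \eqref{1}.

\begin{proposition}\label{p2}
All but countably many elements of $\Omega_q$ are optimal expansions. The Hausdorff and box dimensions of $\oo_q$ are both equal to $h(\Omega_q)/\log q$.
\end{proposition}

\begin{proof}
If $b\in\Omega_q$ is not optimal, then $0\in R_n(\theta_0(b))$ for some $n$, so that $\theta_0(b)$ lies in the countable set $\bigcup_nq^{-n}A_n$. Furthermore, each number has only countably many expansions in $\Omega_q$. Indeed, let two of them first differ at place $n$, with $b'_n<b_n$. Then $\theta_n(b)<\theta_n(b')$, and $b'\in\Omega_q$ forces $\theta_n(b)=0$. So at most one of these expansions does not end with $0^\infty$.

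The words of length $n$ in $\Omega_q$ yield a cover of $\oo_q$ by intervals of length $\kappa q^{-n}$. Hence the upper box dimension is at most $h(\Omega_q)/\log q$. If $h(\Omega_q)>0$, then an ergodic measure of maximal entropy on $\Omega_q$ is carried by optimal expansions, and Proposition~\ref{p1}(ii) gives $\dim\oo_q\ge h(\Omega_q)/\log q$.
\end{proof}

We now define a labelled graph, in the manner of the normalization automata of Frougny \cite{Fro}. Given a finite set $D\subset[-\kappa,\kappa]$ and a digit $a$ such that $qd+a<0$ for every negative $d\in D$, draw the edge
\begin{equation*}
D\overset{a}{\longrightarrow}(qD+a-A)\cap[-\kappa,\kappa].
\end{equation*}
Let $\mathcal G_q$ be the part of this graph that can be reached from $\set{0}$. Each vertex has an outgoing edge labelled $0$.

\begin{proof}[Proof of Theorem~\ref{t1}(i) and (iii)]
(i) In view of Proposition~\ref{p2}, it remains to show that $h(\Omega_q)=\log q$ implies $q\in P$. In this case there is an ergodic measure of entropy $\log q$ carried by optimal expansions. Since digits less than $m$ occur almost surely and the greedy map preserves $[0,1)$, it is carried by greedy expansions of numbers in $[0,1)$. By Hofbauer's theorem \cite{Hof}, the only invariant measure of entropy $\log q$ on these expansions is the one corresponding to the absolutely continuous invariant measure of the greedy map. Hence $\oo_q$ is not a null set, and $q\in P$ by \cite{DDKL}.

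(iii) If $|d|>\kappa$ and $|e|\le m$, then $qd+e$ has the sign of $d$ and $|qd+e|>\kappa$. Therefore a path from $\set{0}$ labelled $b_1\ldots b_n$ ends at
\begin{equation*}
D_n=(q^nX_n(b)-A_n)\cap[-\kappa,\kappa],
\end{equation*}
and $R_n(\theta_0(b))=(\theta_n(b)+D_n)\cap J$. If $b$ is optimal and $d\in D_n$ is negative, then $\theta_n(b)+d<0$, whence $qd+b_{n+1}<0$. So $b$ labels an infinite path. Conversely, let $b$ label an infinite path and let $d\in D_n$ be negative. By induction, $q^jd+\sum_{i=1}^jb_{n+i}q^{j-i}<0$ for all $j$, whence $d+\theta_n(b)\le0$. So $b\in\Omega_q$.

Let $N_n$ be the number of paths of length $n$ from $\set0$. It follows that $N_n$ intervals of length $\kappa q^{-n}$ cover $\oo_q$, and that $\Omega_q$ has at least $N_n$ words of length $n$. By Proposition~\ref{p2},
\begin{equation}\label{3}
\dim\oo_q=\lim_{n\to\infty}\frac{\log N_n}{n\log q}
\end{equation}
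in every base. If $q$ is a Pisot number, then $\bigcup_n(A_n-A_n)$ has finitely many points in each bounded interval by Garsia's separation lemma \cite{Gar}. Then $\mathcal G_q$ is finite, and \eqref{3} gives the result.
\end{proof}

\section{Gaps between errors}\label{s3}

For a two-sided sequence $c\in A^\ZZ$ and $t\in\ZZ$ we define $\theta_t(c)$ as before, and set
\begin{equation*}
R_t^*(c):=\bigcup_{n\ge0}R_n(\theta_{t-n}(c)).
\end{equation*}
The union is increasing by \eqref{1}. It consists of those numbers
\begin{equation*}
\theta_t(c)+\sum_{i\le t}(c_i-c_i')q^{t-i}
\end{equation*}
that belong to $J$, where $c'$ is obtained from $c$ by changing finitely many digits at places $i\le t$. We call $t$ a \emph{gap time} of $c$ if $R_t^*(c)\cap(0,1/q)=\varnothing$. The set $\Gamma$ of sequences for which $0$ is a gap time is closed.

In this section $\nu$ is a shift-invariant probability measure on $A^\ZZ$ such that
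\begin{equation}\label{4}
\text{almost surely, $0<\theta_0(c)<\kappa$ and $c$ has infinitely many gap times $t>0$.}
\end{equation}

We first show that changes in the remote past rarely have an effect of prescribed size. Adding disjoint changes to produce an approximate arithmetic progression is a device used in \cite{EK,FHOR}. The idea of letting blocks at very different distances act on one scale, so that no separation hypothesis is needed, comes from the recent work on the exact overlaps conjecture \cite{OAI,KK}. We do not use the results of these papers.

\begin{proposition}\label{p3}
Let $0<\alpha<\beta$. Let $Y_M$ be the set of $c\in A^\ZZ$ for which some change $c'$ of finitely many digits, all at places $i\le-M$, satisfies
\begin{equation*}
\alpha\le\Big|\sum_i(c_i-c_i')q^{-i}\Big|\le\beta.
\end{equation*}
Then $\nu(Y_M)\to0$ as $M\to\infty$.
\end{proposition}

\begin{proof}
Let $w(c)$ be the supremum of the numbers $w\ge0$ such that each of $[0,\theta_0(c)]$ and $[\theta_0(c),\kappa]$ contains an open interval of length $w$ disjoint from $R_0^*(c)$. If $t>0$ is a gap time, then by \eqref{1} the set $R_0^*(c)$ misses $q^{-t}(a+(0,1/q))$ for every $a\in A_t$. For the smallest and the largest $a$, these subintervals of $J$ tend to $0$ and to $\kappa$ as $t\to\infty$. So $w>0$ almost surely by \eqref{4}. By Poincar\'e's recurrence theorem, for almost every $c$ there is a $j\ge0$ with $w(\sigma^{-j}c)>\beta q^{-j}$.

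Suppose that such a $c$ belongs to every $Y_M$. Then we can choose infinitely many changes as in the statement, at pairwise disjoint sets of places $i\le-j$, and with values $\Delta_1,\Delta_2,\ldots$ of the same sign. Any finite number of them can be made simultaneously. Hence the numbers
\begin{equation*}
\theta_{-j}(c)+q^{-j}(\Delta_1+\cdots+\Delta_l),\qquad l=0,1,\ldots,
\end{equation*}
belong to $R_{-j}^*(c)$ as long as they stay in $J$. They tend monotonically to $\pm\infty$ in steps of size at most $\beta q^{-j}$, which contradicts the choice of $j$. Thus the decreasing sets $Y_M$ have a null intersection.
\end{proof}

Proposition~\ref{p3} controls each scale separately. We cannot simply sum over the scales, because two elements of $A_n$ may be extremely close. We use instead that a sum of $k$ copies of $A_n$ has at most $(km+1)^n$ elements. Comparing entropy across scales with that of repeated convolutions is familiar from \cite{Hoc,BV}.

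Given a finite set $F\subset\RR$, cut it between any two consecutive elements whose distance exceeds $q^{-j}$, and let $C_j(x)$ be the piece containing $x$. These partitions become finer as $j$ grows, and eventually consist of single points.

\begin{proposition}\label{p4}
Let $X$ be a random element of $F$ and $k\ge2$ an integer. Assume that for each $j\ge j_0$ the event
\begin{equation}\label{5}
\frac{q^{-j-1}}{2k}\le|X-x'|\le2q^{-j}\quad\text{for some }x'\in F
\end{equation}
has probability at most $1/(2k)$. Then
\begin{equation*}
H(X\mid C_{j_0}(X))\le\frac2k\log\#(F+\cdots+F)\qquad(k\text{ summands}).
\end{equation*}
\end{proposition}

\begin{proof}
Call $C_j(x)$ \emph{thick} if its diameter exceeds $q^{-j-1}/k$. It then contains a point farther than $q^{-j-1}/(2k)$ from $x$. Moving from $x$ towards this point in steps of size at most $q^{-j}$, we find an $x'$ as in \eqref{5}. So $C_j(X)$ is thick with probability at most $1/(2k)$.

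Let $X^1,\ldots,X^k$ be independent copies of $X$ with sum $Z$, and put
\begin{equation*}
\mathbf C_j:=(C_j(X^1),\ldots,C_j(X^k)),\qquad e_j:=H(C_{j+1}(X)\mid C_j(X)).
\end{equation*}
Fix $i$, and condition on the pieces $C_j(X^l)$ with $l\ne i$. If none of them is thick, then $Z$ confines $X^i$ to an interval of length less than $q^{-j-1}$, and hence determines $C_{j+1}(X^i)$. The opposite case has probability at most $1/2$. In that case we discard $Z$, and use that $X^i$ is independent of the conditioning. This gives
\begin{equation*}
H(C_{j+1}(X^i)\mid\mathbf C_j,Z)\le e_j/2.
\end{equation*}
Writing $e:=\sum_{j\ge j_0}e_j=H(X\mid C_{j_0}(X))$, we deduce from the chain rule that
\begin{equation*}
ke=H(X^1,\ldots,X^k\mid\mathbf C_{j_0})\le H(Z)+\sum_{j\ge j_0}H(\mathbf C_{j+1}\mid\mathbf C_j,Z)\le H(Z)+\frac{ke}2 .\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{p5}
If $\nu$ satisfies \eqref{4}, then $H_\nu(X_n\mid\theta_0)=o(n)$.
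\end{proposition}

\begin{proof}
Fix $k\ge2$. Apply Proposition~\ref{p3} with $\alpha=1/(2kq)$ and $\beta=2$ to find an $M$ with $\nu(Y_M)\le1/(2k)$. For $F=q^{-n}A_n$, $X=X_n$ and $j\ge n+M$, the event \eqref{5} implies that $\sigma^jc\in Y_M$. So Proposition~\ref{p4} applies with $j_0=n+M$. Given $\theta_0$, the number $X_n$ lies in an interval of length $\kappa q^{-n}$, and this interval meets at most $1+\kappa q^M$ pieces of level $j_0$. Therefore
\begin{equation*}
H_\nu(X_n\mid\theta_0)\le\log(1+\kappa q^M)+\frac{2n}k\log(km+1).
\end{equation*}
Divide by $n$, let $n\to\infty$, and then let $k\to\infty$.
\end{proof}

\section{Random expansions}\label{s4}

We use a variant of the random expansions studied in \cite{DDV}, in which the probabilities of the digits depend continuously on the current error. Put
\begin{equation*}
\rho(y):=\operatorname{dist}(y,\RR\setminus J),\qquad
p_a(y):=\frac{\rho(qy-a)^2}{\sum_{a'\in A}\rho(qy-a')^2}\quad(a\in A,\ 0<y<\kappa).
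\end{equation*}
The denominator is positive because $\kappa>1$. We have $p_0=1$ near $0$ and $p_m=1$ near $\kappa$, and we extend each $p_a$ continuously to $\RR$ by constants. The functions $p_a$ and $\sqrt{p_a}$ are then Lipschitz.

Starting from $y\in J$, choose the digit $a$ with probability $p_a(y)$, replace $y$ by $qy-a$, and repeat. This produces a random expansion of $y$, whose law we denote by $\PP_y$. For each word $w$ the function $y\mapsto\PP_y[w]$ is continuous.

An expansion is \emph{inner} if all its errors lie in $(0,\kappa)$, that is, if it ends neither with $0^\infty$ nor with $m^\infty$. Only countably many sequences are not inner. Every $y\in(0,\kappa)$ has inner expansions, and they all belong to the support of $\PP_y$. We call $y$ a \emph{branching point} if $qy-a\in(0,\kappa)$ for at least two digits $a$.

\begin{proposition}\label{p6}
If $\dim\oo_q>\dim\uu_q$, then there is a shift-invariant probability measure $\nu$ on $A^\ZZ$ satisfying \eqref{4} and the following conditions:
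\begin{itemize}
\item[\rm (i)] given $\theta_0=y$, the law of $c_1c_2\ldots$ is $\PP_y$;
\item[\rm (ii)] with positive probability $\theta_0$ is a branching point.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu$ be the two-sided extension of an ergodic measure of maximal entropy on $\Omega_q$. By Proposition~\ref{p2},
\begin{equation}\label{6}
h(\mu)>\dim\uu_q\cdot\log q\ge0,
\end{equation}
and all tails of $\mu$-almost every $b$ are optimal. For such $b$ we have $\theta_0(b)=\min R_0^*(b)$, so that $b\in\Gamma$ if $b_1\ne0$. Hence $\mu(\Gamma)>0$.

Choose $b$ according to $\mu$, put $c_i:=b_i$ for $i\le0$, and choose $c_1c_2\ldots$ according to $\PP_{\theta_0(b)}$. Let $\Lambda_0$ be the law of $(b,c)$, and let $\Lambda$ be a weak limit point of the averages
\begin{equation*}
\Lambda_N:=\frac1N\sum_{t=0}^{N-1}(\sigma\times\sigma)^t\Lambda_0,\qquad N\ge1.
\end{equation*}
Then $\Lambda$ is invariant, and its first marginal is $\mu$. Let $\nu$ be its second marginal.

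Under $\Lambda_0$ we have $\theta_t(b)=\theta_t(c)$ for all $t\le0$, so $b$ and $c$ have the same gap times. Thus $\Lambda_N(\Gamma\times\Gamma)=\mu(\Gamma)$, and $\Lambda(\Gamma\times\Gamma)\ge\mu(\Gamma)$ because $\Gamma$ is closed. It follows that $\Lambda$-almost surely every gap time of $b$ is a gap time of $c$. As $\mu$ is ergodic, $\nu$-almost every $c$ has infinitely many positive gap times.

Condition (i) says that $f(\theta_0(c))\big(1_{[w]}(c)-\PP_{\theta_0(c)}[w]\big)$ has integral zero for all words $w$ and all continuous $f$. This holds for each $\Lambda_N$, and passes to the limit by continuity.

Next we compare entropies. Under $\Lambda_0$, the word $c_1\ldots c_N$ leaves at most $(N+1)(2\kappa+1)$ possibilities for $b_1\ldots b_N$, by Proposition~\ref{p1}(i). Cutting $c_1\ldots c_N$ into blocks of length $l$ in the $l$ possible ways and using the concavity of $H$, as in the usual proof of the variational principle, we get
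\begin{equation*}
Nh(\mu)-O(\log N)\le H_{\Lambda_0}(c_1\ldots c_N)\le\frac NlH_{\Lambda_N}(c_1\ldots c_l)+2l\log(m+1).
\end{equation*}
Hence $h(\nu)\ge h(\mu)>0$.

By invariance, the event $\theta_0\in\set{0,\kappa}$ consists, up to a null set, of the two fixed points $0^\ZZ$ and $m^\ZZ$. We remove them and normalize $\nu$. This preserves (i), does not decrease the entropy, and ensures \eqref{4}.

Suppose finally that (ii) fails. Then almost surely no $\theta_t(c)$ is a branching point, so that $c_1c_2\ldots$ is the only inner expansion of $\theta_0(c)$. Apart from countably many sequences, it is then the only expansion of $\theta_0(c)$. Applying Proposition~\ref{p1}(ii) to the ergodic components of positive entropy, we obtain $h(\nu)\le\dim\uu_q\cdot\log q$. This contradicts \eqref{6}.
\end{proof}

\section{Proof of Theorem~\ref{t1}(ii)}\label{s5}

Assume that $\dim\oo_q>\dim\uu_q$, and let $\nu$ be given by Proposition~\ref{p6}. In this section ``almost every $y$'' refers to the distribution of $\theta_0$. By Proposition~\ref{p5},
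\begin{equation}\label{7}
H_n:=H_\nu(X_n\mid\theta_0)=o(n).
\end{equation}
We exploit this through the argument behind the entropy criterion of Kaimanovich and Vershik \cite{KV}.

\begin{proposition}\label{p7}
Let $K$ be the completion of $\QQ(q)$ for an absolute value with $|q|_K>1$, and let $\Phi(c)$ be the sum of the series $\sum_{i\ge1}c_iq^{-i}$ in $K$. For almost every $y$, the function $\Phi$ is constant on the set of inner expansions of $y$.
\end{proposition}

\begin{proof}
For $n>k$, let $I_{n,k}(y)$ be the mutual information of $c_1\ldots c_k$ and $X_n$ under $\PP_y$. Given $\theta_0$ and $c_1\ldots c_k$, the remaining digits have law $\PP_{\theta_k}$, and $\theta_k$ has the same distribution as $\theta_0$. Hence the mean of $I_{n,k}$ is $H_n-H_{n-k}$. By \eqref{7} and Fatou's lemma, almost every $y$ satisfies $\liminf_nI_{n,k}(y)=0$ for all $k$.

Fix such a $y$. By Pinsker's inequality, along a subsequence the joint law of $c_1\ldots c_k$ and $X_n$ approaches the product of its marginals in total variation. Since $X_n\in\QQ(q)$ converges to $\Phi$ in $K$, we conclude that $\Phi$ is independent of $c_1\ldots c_k$ under $\PP_y$. As $k$ is arbitrary, $\Phi$ is independent of itself, and so it is almost surely constant. Being continuous, it is constant on the support of $\PP_y$.
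\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(ii)]
We proceed in four steps.

\emph{Step 1: $q$ is a root of a nonzero polynomial with coefficients in $A-A$.} Otherwise $X_n$ determines $c_1\ldots c_n$, and Proposition~\ref{p6}(i) gives $H_n=nH_1$. Since $H_1>0$ by Proposition~\ref{p6}(ii), this contradicts \eqref{7}.

\emph{Step 2: $q$ is an algebraic integer.} Given $K$ as in Proposition~\ref{p7}, let $W$ be the set of all $y\in(0,\kappa)$ on whose inner expansions $\Phi$ is constant, and let $\varphi(y)$ be this constant. The function $\varphi$ is bounded. If $y\in W$, $a\in A$ and $qy-a\in(0,\kappa)$, then
\begin{equation}\label{8}
qy-a\in W\quad\text{and}\quad\varphi(qy-a)=q'\varphi(y)-a,
\end{equation}
where $q'$ is the image of $q$ in $K$. By Propositions~\ref{p6}(ii) and~\ref{p7}, $W$ contains a branching point. Applying \eqref{8} to it with two consecutive digits, we find a number $z$ such that
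\begin{equation}\label{9}
z,\,z+1\in W\quad\text{and}\quad\varphi(z+1)-\varphi(z)=1.
\end{equation}
If $q$ were not an algebraic integer, we could take $K$ non-archimedean. Then $|\varphi|_K\le|q|_K^{-1}<1$, contradicting \eqref{9}.

\emph{Step 3: no conjugate $q'$ of $q$ satisfies $|q'|>q$.} Otherwise we use the absolute value given by $q\mapsto q'$, and set
\begin{equation*}
L:=\sup\set{\frac{|\varphi(y')-\varphi(y)|}{y'-y}: y,y'\in W,\ y<y'}.
\end{equation*}
We have $L\ge1$ by \eqref{9}. Given $y<y'$ in $W$, let $a$ be the largest digit with $u:=qy-a>0$, and $a'$ the smallest digit with $u':=qy'-a'<\kappa$.

If $a'\le a$, then $qy-a$ and $qy'-a$ belong to $W$. Their distance is $q(y'-y)$, and by \eqref{8} their difference quotient is $|q'|/q$ times that of $y$ and $y'$.

If $a'>a$, then $0<u\le1<z+1$ and $z<\kappa-1\le u'<\kappa$. So $u,u'\in W$, and by \eqref{8} and \eqref{9},
\begin{align*}
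q(y'-y)&=(z+1-u)+(a'-a-1)+(u'-z),\\
q'(\varphi(y')-\varphi(y))&=(\varphi(z+1)-\varphi(u))+(a'-a-1)+(\varphi(u')-\varphi(z)).
\end{align*}
The three terms in the first line are nonnegative, and their sum is at least $\kappa-1$.

Every pair of the first kind leads in finitely many steps to a pair of the second kind, without decreasing the quotient. Since $\varphi$ is bounded, it follows that $L<\infty$. But now in both cases the quotient of $y$ and $y'$ is at most $Lq/|q'|$. This gives $L\le Lq/|q'|<L$, which is absurd.

\emph{Step 4: no other conjugate has modulus $q$.} Boyd \cite{Boy} proved that if an irreducible integer polynomial has exactly $k$ roots of maximal modulus, one of them real, then it is a polynomial in $x^k$. So if the claim fails, there is a $k\ge2$ such that $\zeta q$ is a conjugate of $q$ whenever $\zeta^k=1$. Apply Proposition~\ref{p7} to all these conjugates. By Fourier inversion on $\ZZ/k\ZZ$, we obtain a branching point $y$ such that the sums
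\begin{equation*}
s_r(c):=\sum_{j\ge0}c_{r+jk}\,q^{-r-jk},\qquad r=1,\ldots,k,
\end{equation*}
are the same for all inner expansions $c$ of $y$. Two of these expansions have different first digits, so $1\le m/(q^k-1)$, that is, $q^k\le m+1$. Consequently, as $c$ runs over $A^\NN$, the vector $(s_1(c),\ldots,s_k(c))$ fills a product of $k$ nondegenerate intervals. Since $0<y<\kappa$, the hyperplane $s_1+\cdots+s_k=y$ meets this product in uncountably many points. At most countably many of them come from expansions that are not inner. This is a contradiction, and so $q$ is a Perron number.
\end{proof}

\begin{corollary}\label{c1}
The function $q\mapsto\dim\oo_q$ is upper semicontinuous on $(m,m+1)$. It is continuous at $q$ if and only if $\dim\oo_q=\dim\uu_q$.
\end{corollary}

\begin{proof}
Condition \eqref{2} is open in $(q,b)$. By compactness, if $n$ is fixed and $p$ is close to $q$, then each word of length $n$ in $\Omega_p$ occurs in $\Omega_q$. Since $h(\Omega_q)$ is the infimum over $n$ of $n^{-1}$ times the logarithm of the number of these words, it is upper semicontinuous. The second assertion follows, because $\dim\uu_q$ is continuous in $q$ \cite{KKL,AK}, never exceeds $\dim\oo_q$, and equals it on a dense set.
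\end{proof}

\section{Exceptional bases}\label{s6}

We write $\overline w$ for the word obtained from $w$ by replacing each digit $a$ by $m-a$. Words are compared lexicographically.

\begin{proposition}\label{p8}
Let $t0^\infty$ be the greedy expansion of $1$, where $t=t_1\ldots t_k$ and $t_k>0$. Assume that $\tau_i:=\theta_i(t0^\infty)\ge\kappa-1$ for $1\le i<k$. If a greedy expansion $b$ does not end with $0^\infty$, and all its blocks of length $k$ are at least $\overline t$, then $b$ is optimal.
\end{proposition}

\begin{proof}
Let $c$ be an expansion of the same number, and $d_n:=\theta_n(c)-\theta_n(b)$. Then $d_0=0$ and
\begin{equation*}
d_{n+1}=qd_n+b_{n+1}-c_{n+1},\qquad d_n<\kappa\le1+\tau_1<2.
\end{equation*}
If $d_n=0$, then $d_{n+1}\in\set{0,1}$ because $b$ is greedy.

Now let $d_n=1=\tau_0$. Suppose that for some $1\le i\le k$ we have $d_{n+i-1}=\tau_{i-1}$, and $b_{n+j}=m-t_j$ for $1\le j<i$. Then $b_{n+i}\ge m-t_i$, so that the integer
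\begin{equation*}
d_{n+i}-\tau_i=t_i+b_{n+i}-c_{n+i}
\end{equation*}
is nonnegative. If $i<k$, it vanishes because $\tau_i+1\ge\kappa$, and then $b_{n+i}=m-t_i$. By induction, $d_{n+i}=\tau_i$ for $i<k$, and $d_{n+k}\in\set{0,1}$. Thus $d_n\ge0$ for all $n$.
\end{proof}

\begin{example}
Let $m=1$ and $t=1101$. Then $q=\gamma^2\approx1.755$, where $\gamma^3=\gamma+1$, and $\tau_1>\tau_3>\tau_2=\kappa-1$. By Proposition~\ref{p8}, all infinite concatenations of $10$ and $100$ are optimal. They generate a subshift of entropy $\log\gamma$, so $\dim\oo_q\ge1/2$. On the other hand, $\uu_q$ is countable \cite{GS}.
\end{example}

A unique expansion $c$ satisfies $\theta_n(c)<1$ if $c_n<m$, and $\theta_n(c)>\kappa-1$ if $c_n>0$. Since $1<q<m+1$, each of these inequalities, once valid, remains valid for all larger $n$.

\begin{proof}[Proof of Theorem~\ref{t1}(iv)]
Let $t=m^4v$, where $v$ is a nonempty finite concatenation of the words $0m$ and $00m$. Let $k$ be the length of $t$, and define $q\in(m,m+1)$ by $\sum t_iq^{-i}=1$. By Parry's criterion \cite{Par}, $t0^\infty$ is the greedy expansion of $1$, because it exceeds all its proper shifts. In the bases of $P$ this expansion has the form $m^np0^\infty$, so $q\notin P$ and $\dim\oo_q<1$. Since $q(q-1)>1$, we have
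\begin{equation*}
\kappa-1=\theta_0(\overline t\,m^\infty)\le\kappa q^{-4}\le mq^{-3}\le\tau_i,\qquad1\le i<k.
\end{equation*}

Let $S$ and $S'$ be the subshifts of finite type whose blocks $w$ of length $k$ satisfy $\overline t<w<t$ and $\overline t\le w<t$, respectively. The greedy expansion of a number less than $1$ begins with a block less than $t$. By the observation preceding this proof and by symmetry, each unique expansion other than $0^\infty$ and $m^\infty$ has a tail in $S$. Hence $\dim\uu_q\le h(S)/\log q$.

All tails of an element of $S'$ are at most $(t_1\ldots t_{k-1}(t_k-1))^\infty$. By \cite{Par} it is a greedy expansion, unless one of its tails equals this sequence. So all but countably many elements of $S'$ are optimal by Proposition~\ref{p8}, and $\dim\oo_q\ge h(S')/\log q$ by Proposition~\ref{p1}(ii).

We have $\overline t(m0)^\infty\in S'\setminus S$. A proper subshift of an irreducible subshift of finite type has smaller entropy \cite[Corollary 4.4.9]{LM}. To obtain $\dim\uu_q<\dim\oo_q$, it is therefore enough to show that $S'$ is irreducible.

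Every forbidden block begins with $m^4$ or $0^4$, and these two words occur in $t$ and $\overline t$ only as prefixes. Hence a word $u$ occurring in $S'$ has at most one suffix that is a proper prefix of $t$ or $\overline t$ of length at least four. If it is a prefix of $t$, which continues in $t$ with $0^jm$, then we append $0^{j+1}(m0)^\infty$ to $u$. If it is a prefix of $\overline t$, we proceed symmetrically. If there is none, we append $(0m)^\infty$ or $(m0)^\infty$ without repeating the last digit of $u$. In each case no new occurrence of $m^4$ or $0^4$ is created, and the resulting sequence lies in $S'$. We may cut it at least $k$ places into its alternating tail and continue with any element of $S'$, provided that the two digits at the junction differ. This proves irreducibility.

Finally, let $v$ be an infinite concatenation of $0m$ and $00m$. Then $m^4v$ is the greedy expansion of $1$ in a base which is a limit of the bases above, and different sequences give different bases. So our family of bases has an uncountable closure. The Pisot numbers form a countable closed set \cite{Sal}, and hence infinitely many members of the family are not Pisot numbers.
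\end{proof}

\begin{remarks}\mbox{}
\begin{itemize}
\item[\rm (i)] If $1$ has a unique expansion, then $\dim\oo_q=\dim\uu_q$, whether or not $q$ is a Perron number. Indeed, the errors $\tau_i$, $i\ge1$, of this expansion lie in $(\kappa-1,1)$, so that $(\tau_i+\ZZ)\cap J=\set{\tau_i}$. If $b$ is an optimal expansion of $x\notin\uu_q$, then $y:=\theta_n(b)+1\in R_n(x)$ for some $n$. For any expansion $c$ of $y$, the differences $\theta_i(c)-\theta_{n+i}(b)$ lie in $J$ by optimality, and hence equal $\tau_i$ by induction. Thus $y\in\uu_q$, and countably many similar copies of $\uu_q$ cover $\oo_q$. This applies, for instance, to the Pisot numbers given by $q^2=(m+1)q-1$, $m\ge2$.
\item[\rm (ii)] We do not have an arithmetic description of the Perron numbers with $\dim\oo_q>\dim\uu_q$. Formula \eqref{3} and Corollary~\ref{c1} identify them only implicitly.
\item[\rm (iii)] It was asked in \cite{DDKL} whether a number with at most countably many expansions must have an optimal one. An example of Sidorov \cite{Sid} shows that it need not. Let $m=1$ and $q^4=2q^2+q+1$, $q\approx1.711$. Then $b=10000(10)^\infty$ and $c=01(10)^\infty$ are the only two expansions of one and the same number, and $\theta_5(b)=q\theta_5(c)>\theta_5(c)$.
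\end{itemize}
\end{remarks}

\section{Proof of Theorem~\ref{t2}}\label{s7}

We return to the random expansions of Section~\ref{s4}, now with an absolutely continuous initial distribution. One step acts on functions and on densities by the mutually adjoint operators
\begin{equation*}
Qg(y):=\sum_{a\in A}p_a(y)g(qy-a),\qquad
\mathcal Lf(y):=\frac1q\sum_{a\in A}(p_af)\Big(\frac{y+a}q\Big).
\end{equation*}
Functions on $J$ are extended by zero, and relations between densities hold almost everywhere. The letter $C$ denotes positive constants, which may change from line to line.

\begin{proposition}\label{p9}
There is a probability density $f$ on $J$ such that $\mathcal Lf=f$ and $\rho^2/C\le f\le C\rho^2$. For each word $w$ of length $k$ there is a constant $C_w$ such that
\begin{equation}\label{10}
f(y)\le C_wf(x)\PP_x[w],\qquad\text{where }y\in J\text{ and }x=X_k(w)+q^{-k}y.
\end{equation}
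\end{proposition}

\begin{proof}
The operator $\mathcal L$ preserves integrals, and maps nonnegative Lipschitz functions supported in $J$ to functions of the same kind. Since $\sum p_a=1$, they satisfy the Lasota--Yorke inequality $\|(\mathcal Lg)'\|_1\le q^{-1}\|g'\|_1+C\|g\|_1$. By Helly's theorem, the Ces\`aro means of $\mathcal L^n\rho/\|\rho\|_1$ accumulate at an invariant density $f$ of bounded variation.

For small $y>0$ and $a\ge1$ we have $p_a((y+a)/q)\le Cy^2$, whence $f(y)\le q^{-1}f(y/q)+Cy^2$. Since $f$ is bounded, iteration gives $f(y)\le Cy^2$. The same argument works near $\kappa$, so $f\le C\rho^2$.

The inequality $\rho(qx-a)\le q\rho(x)$, valid for all $a\in A$, shows that $\rho(qx-a)^2\le C\rho(x)^2p_a(x)$. Hence, with the notation of \eqref{10},
\begin{equation}\label{11}
\rho(y)^2\le C^k\rho(x)^2\PP_x[w].
\end{equation}
Now $f$ is bounded away from zero on some interval, and this interval contains $X_k(w)+q^{-k}J$ for some word $w$. Using this word we get $f(y)=\mathcal L^kf(y)\ge q^{-k}f(x)\PP_x[w]\ge\rho(y)^2/C$. Finally, \eqref{10} follows from \eqref{11} and the two bounds on $f$.
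\end{proof}

We need two known results on a base $q\in(m,m+1)$ that is not a Pisot number. By Feng's theorem \cite{Fen}, the set $\bigcup_k(A_k-A_k)$ is dense in $\RR$. By Pisot's theorem (see \cite{Sal}),
\begin{equation}\label{12}
\sum_{n=0}^\infty\sin^2(\pi sq^n)=\infty\quad\text{for every real }s\ne0.
\end{equation}
We use \eqref{12} to obtain Fourier decay, as Salem did for Bernoulli convolutions \cite{Sal}. There is no product formula here, and a variance estimate takes its place. We write $\widehat G(\xi)=\int G(y)e^{-2\pi i\xi y}\,dy$.

\begin{proposition}\label{p10}
Assume that $q$ is not a Pisot number. Let $g:J\to[0,1]$ be measurable, and put $G_N:=\rho\,Q^Ng$. Then for each $M>1$,
\begin{equation}\label{13}
\int_{q^N/M\le|\xi|\le Mq^N}|\widehat G_N(\xi)|^2\,d\xi\to0\quad\text{as }N\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
Put $g_n:=Q^ng$ and
\begin{equation*}
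V_n(y):=\sum_ap_a(y)\big(g_n(qy-a)-g_{n+1}(y)\big)^2,\qquad v_n:=\int V_nf.
\end{equation*}
Since $f$ is invariant, $v_n=\int g_n^2f-\int g_{n+1}^2f$, and so $\sum v_n\le1$. For $t>0$ define $E_n(t)\ge0$ by
\begin{equation*}
E_n(t)^2:=\int|g_n(y+t)-g_n(y)|^2f_t(y)\,dy,\qquad f_t(y):=\min\set{f(y),f(y+t)}.
\end{equation*}

We first relate $E_{n+1}(t)$ to $E_n(qt)$. Let $y,y+t\in J$, and put
\begin{equation*}
r_a(y):=\min\set{p_a(y),p_a(y+t)},\qquad r(y):=\sum_ar_a(y)\ge1-Ct.
\end{equation*}
Since $\sqrt{p_a}$ is Lipschitz, $0\le p_a(y)-r_a(y)\le Ct\sqrt{p_a(y)}$. The numbers $g_n(qy-a)-g_{n+1}(y)$ have mean zero for the weights $p_a(y)$, and therefore
\begin{equation*}
\Big|r(y)g_{n+1}(y)-\sum_ar_a(y)g_n(qy-a)\Big|\le Ct\sqrt{V_n(y)}.
\end{equation*}
The analogous estimate holds at $y+t$, with the same weights $r_a(y)$. Subtracting, we get
\begin{align*}
(1-Ct)|g_{n+1}(y+t)-g_{n+1}(y)|&\le\Big(\sum_ar_a(y)|g_n(qy-a+qt)-g_n(qy-a)|^2\Big)^{1/2}\\
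&\quad+Ct\big(\sqrt{V_n(y)}+\sqrt{V_n(y+t)}\big).
\end{align*}
We take norms in $L^2(f_t\,dy)$. The equation $\mathcal Lf=f$, used at $u$ and at $u+qt$, shows that $q^{-1}\sum_a(r_af_t)((u+a)/q)\le f_{qt}(u)$. Hence there is a $t_0>0$ such that
\begin{equation}\label{14}
E_{n+1}(t)\le(1+Ct)E_n(qt)+Ct\sqrt{v_n},\qquad0<t\le t_0,\ n\ge0.
\end{equation}

By Feng's theorem there are two words $w,w'$ of the same length $k$ such that $d:=q^k(X_k(w)-X_k(w'))\in(0,t_0)$. If $y,y+d\in J$, then these two numbers are the errors of $x=X_k(w)+q^{-k}y$ after the digits $w$ and $w'$. Under $\PP_x$ the variable $g_n(\theta_k)$ has mean $g_{n+k}(x)$, and the integral of its variance against $f(x)\,dx$ is $v_n+\cdots+v_{n+k-1}$. Comparing both $g_n(y)$ and $g_n(y+d)$ with $g_{n+k}(x)$, and using \eqref{10} for $w$ and $w'$, we obtain
\begin{equation}\label{15}
E_n(d)^2\le C(v_n+\cdots+v_{n+k-1}).
\end{equation}

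Since $\prod_i(1+Cdq^{-i})$ converges, iterating \eqref{14} gives
\begin{equation*}
E_N(dq^{n-N})\le CE_n(d)+C\sum_{i\ge0}q^{-i}\sqrt{v_{n+i}},\qquad0\le n\le N.
\end{equation*}
By \eqref{15} and $\sum v_n\le1$, the sum $\sum_{n=0}^NE_N(dq^{n-N})^2$ is therefore bounded independently of $N$. Moreover, $\|G_N(\cdot+t)-G_N\|_2\le C(E_N(t)+t)$, because $\rho$ is Lipschitz and $\rho^2\le Cf$. Plancherel's theorem now yields
\begin{equation*}
\int|\widehat G_N(\xi)|^2\sum_{n=0}^N\sin^2(\pi d\xi q^{n-N})\,d\xi\le C.
\end{equation*}
By Dini's theorem, the divergence in \eqref{12} is uniform for $d/M\le|s|\le dM$. This proves \eqref{13}.
\end{proof}

\begin{proposition}\label{p11}
If $q$ is not a Pisot number and $0<\eta<1$, then the Lebesgue measure of
\begin{equation*}
B_N:=\set{x\in J: R_N(x)\cap(0,\eta)=\varnothing}=J\setminus q^{-N}(A_N+(0,\eta))
\end{equation*}
tends to zero.
\end{proposition}

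\begin{proof}
Put $F_N:=\rho1_{B_N}$. It suffices to show that $\|F_N\|_2\to0$.

By \eqref{1} we have $1_{B_{l+N}}\le Q^N1_{B_l}$. So the numbers $\beta_l:=\int_{B_l}f$ decrease to a limit $\beta$, and
\begin{equation*}
\|\rho\,Q^N1_{B_l}-F_{l+N}\|_2^2\le C\int(Q^N1_{B_l}-1_{B_{l+N}})f\le C(\beta_l-\beta).
\end{equation*}
Applying Proposition~\ref{p10} to $g=1_{B_l}$ and then letting $l\to\infty$, we see that \eqref{13} holds with $F_N$ in place of $G_N$, for every $M$.

The set $B_N$ is a union of at most $Cq^N$ intervals, because its complement in $J$ is a union of intervals of length $\eta q^{-N}$. Hence $\|F_N(\cdot+t)-F_N\|_2^2\le Cq^N|t|$. Averaging this over $|t|\le q^{-N}/M$, we find that the integral of $|\widehat F_N|^2$ over $|\xi|\ge Mq^N$ is at most $C/M$. For $|\xi|\le q^N/M$ and $|s|\le\kappa$ we have $\sin^2(\pi\xi sq^{-N})\le C/M^2$. Since $M$ is arbitrary, the three ranges of frequencies together give
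\begin{equation}\label{16}
\sup_{|s|\le\kappa}\|F_N(\cdot+sq^{-N})-F_N\|_2\to0.
\end{equation}

On the other hand, given $x\in J$, choose $y\in R_N(x)$. Then $x+sq^{-N}\notin B_N$ for all $s\in(-y,\eta-y)\subset[-\kappa,\kappa]$. Therefore
\begin{equation*}
\eta\|F_N\|_2^2\le\int_{-\kappa}^\kappa\|F_N(\cdot+sq^{-N})-F_N\|_2^2\,ds,
\end{equation*}
and we conclude by \eqref{16}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The errors of the greedy expansion of $x\in[0,1)$ are the numbers $T^nx$, where $Tx=qx\bmod1$. The map $T$ has an ergodic invariant probability measure $\mu$ equivalent to Lebesgue measure \cite{Ren}. Put
\begin{equation*}
O_k:=\set{x\in[0,1): T^kx=\min R_k(x)}.
\end{equation*}
By \eqref{1} we have $O_{k+1}\subset T^{-1}O_k$, so $\mu(O_k)$ decreases to a limit $\delta(q)$.

Consider the two-sided extension of the process of greedy digits under $\mu$. The set $O^*$ of sequences $b$ with $\theta_{-k}(b)\in O_k$ for all $k$ has measure $\delta(q)$. For $x=\theta_0(b)$ and $n\ge k$,
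\begin{equation*}
\sigma^nb\in O^*\quad\Longrightarrow\quad x\in O_n\quad\Longrightarrow\quad T^{n-k}x\in O_k.
\end{equation*}
By the ergodic theorem, for almost every $x$ the set $\set{n: x\in O_n}$ has lower density at least $\delta(q)$, and upper density at most $\mu(O_k)$ for every $k$. Hence it has density $\delta(q)$.

We have $\delta(q)=1$ if and only if almost every $x\in[0,1)$ has an optimal expansion. By \cite{DDKL} this is equivalent to $q\in P$.

If $q$ is a Pisot number, then by \cite{Gar} there is an $\eta\in(0,1)$ such that, for every $k$, distinct elements of $A_k$ are at least $\eta$ apart. Then $T^kx<\eta$ implies $x\in O_k$, so $\delta(q)\ge\mu([0,\eta))>0$.

If $q$ is not a Pisot number, then we use the inclusion $O_k\subset B_k\cup T^{-k}[0,\eta)$. Proposition~\ref{p11} gives $\delta(q)\le\mu([0,\eta))$ for every $\eta\in(0,1)$, and so $\delta(q)=0$.
\end{proof}

\end{document}
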